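# Random folding and collective chaos in the single-band state of globally coupled tent maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The single-band state of globally coupled tent maps is solved near the loss of synchronization. As the transverse exponent $\delta$ tends to zero, the rescaled band is proved to converge to a process of stretching and random folding, both for finite systems and for the Perron-Frobenius equation. In the large size limit, the frequency of folds and all moments of the band width are obtained in closed form. The snapshot distribution has a universal law of infinite dimension. Exactly one Lyapunov exponent remains of order one, and it equals $\log a-C_*\delta+o(\delta)$, where $a$ is the slope and $C_*$ is universal. At a fixed size, a single exponent is separated if the number of elements is odd, but not if it is even. These results concern times of order $1/\delta$. For odd sizes the band is also shown to survive for a time $e^{c/\delta}$.

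## 1 Introduction

Much has been learned about the mean field of globally coupled maps (GCM) since the discovery of clustering [1] and of fluctuations that survive the large size limit [2,3,4]. For tent maps, simulations and stability analyses have revealed collective motion in the turbulent and two-band states [5,6,7,8]. Collective Lyapunov exponents have been measured in several ways [3,6,9,10]. Rigorous work has treated convergence to a stationary density at weak coupling [11], bifurcations of stationary densities [12,13], and complete synchronization [14] (see [15] for a review). Recently Ahmad and Tanzi [16] related the Lyapunov exponent of the mean field to the linearized Perron-Frobenius (PF) equation, and proved that it is negative for weakly coupled smooth expanding maps.

We study the model

$$x_{n+1}(i)=(1-\epsilon)f(x_n(i))+\epsilon h_n,\qquad h_n=\frac1N\sum_{j=1}^N f(x_n(j)),\tag{1}$$

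with $f(x)=1-a|x|$, which is affinely conjugate to the tent map of [3]. Put

$$s=a(1-\epsilon)=e^{\delta}.$$

For $\delta<0$ all elements synchronize. For small $\delta>0$ Kaneko [2,3] found a *single-band state*, and reported three numerical observations:

1. The elements stay in a narrow band, and the return map of $h_n$ agrees with $f$ except near the turning point.
2. Nevertheless, the correlation dimension does not saturate.
3. The PF equation has a positive Lyapunov exponent, and just one exponent of the GCM lies far above the others.

To my knowledge none of these has been proved. Here we prove a quantitative counterpart of each as $\delta\to0$. The band converges to an explicit Markov process (Theorem 1). From this process we derive the statistics of the band and the infinite dimension of its shape (Theorem 2), and the Lyapunov exponents (Theorem 3). At fixed $N$, the third observation turns out to depend on the parity of $N$ (Theorem 4). For odd $N$ we also prove an exponentially long lifetime (Theorem 5).

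**Throughout, $\sqrt2<a\le2$, and the turning point $0$ is not periodic under $f$.** Since $f^k(0)=1\pm a\pm\dots\pm a^{k-1}$, this excludes only countably many slopes, none of them rational. In particular it allows the slope $a=1.5$ used in [3], where $\delta=\log1.05$.

We use the following classical facts about one tent map [17]. On $I=[1-a,1]$ it has an invariant probability measure $\mu$. Its density $p$ is positive, has bounded variation, and is continuous except at the points $f^k(0)$, $k\ge1$. There are $C$ and $\theta<1$ such that the PF operator $\mathcal L$ of $f$ satisfies

$$\|\mathcal L^k\varphi-p\|_\infty\le C\theta^k\|\varphi\|_{BV}\tag{2}$$

for every probability density $\varphi$ on $I$. We write $r=p(0)>0$. Let $\ell(\eta)$ be the least $k\ge1$ for which $f^k[-\eta,\eta]$ meets $[-\eta,\eta]$. As $0$ is not periodic, $\ell(\eta)\to\infty$ when $\eta\to0$.

## 2 Single-band State: Reduction to a Folding Process

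Regard the state as a bounded function $X_n$ of a label in $[0,1]$, and write $\langle\cdot\rangle$ for the average over labels. Step functions with $N$ equal steps give (1). If the values of $X_n$ have a density, this density obeys the self-consistent PF equation.

Let $m_n=\langle X_n\rangle=h_{n-1}$ be the mean and $w_n=\sup X_n-\inf X_n$ the width. Then

$$m_{n+1}=1-a\langle|X_n|\rangle,\qquad X_{n+1}-m_{n+1}=-s\,(|X_n|-\langle|X_n|\rangle).\tag{3}$$

We say that a *fold* occurs when $X_n$ takes both signs. At all other times $m_{n+1}=f(m_n)$, as was noted in [3].

For a function $Y$ with $\langle Y\rangle=0$ and a number $z$, define

$$G(Y,z)=\langle|Y-z|\rangle,\qquad \Phi_zY=-\operatorname{sgn}(z)\,\bigl(|Y-z|-G(Y,z)\bigr),$$

with $\operatorname{sgn}0=1$. If $z$ lies outside $(\inf Y,\sup Y)$, then $G=|z|$ and $\Phi_zY=Y$. By convexity in $z$, we always have $G\le\max(|z|,\|Y\|_\infty)$.

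Put $Y_0=(X_0-m_0)/\delta$ and $z_0=-m_0/\delta$. By (3), $X_n=\pm\delta(Y_n-z_n)$, where

$$Y_{n+1}=e^\delta\,\Phi_{z_n}Y_n,\qquad z_{n+1}=-\operatorname{sgn}(z_n)\,\delta^{-1}f\bigl(\delta G(Y_n,z_n)\bigr).\tag{4}$$

The *folding process* is driven by a Poisson process of points $(t,z)$ with intensity $r\,dt\,dz$. It follows $dY/dt=Y$, and at each point $(t,z)$ it jumps from $Y$ to $\Phi_zY$. In a bounded time only finitely many points have any effect.

Call $Y$ a *connected band* if it is continuous, $\langle Y\rangle=0$, and its values have a density of bounded variation that is bounded away from zero on the range of $Y$. Dilations and the maps $\Phi_z$ preserve this class. We consider two ensembles of initial conditions.

**(A) Large size.** The mean $m_0$ has a fixed density on $I$. The function $Y_0$ is nonrandom and converges uniformly to a connected band as $\delta\to0$. This covers the PF equation, and also finite systems with $N=N(\delta)\to\infty$ at any rate.

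**(B) Fixed size.** The size $N\ge2$ is fixed, and $(m_0,Y_0)$ has a fixed $N$-dimensional density, with $m_0\in I$ and $Y_0$ bounded.

The initial condition is the only source of randomness.

**Theorem 1.** *Assume (A) or (B), and fix $T>0$. As $\delta\downarrow0$, the point set $\{(\delta n,z_n):\delta n\le T\}$ converges in law to a Poisson process of intensity $r\,dt\,dz$ on $[0,T]\times\mathbb R$, independent of $Y_0$. Jointly with it, $(Y_{\lfloor t/\delta\rfloor})_{t\le T}$ converges in law to the folding process, in the Skorokhod topology over the supremum norm.*

Poisson limits for the times and positions of rare visits are known for single maps [18,19]. They do not apply directly here, since each fold displaces the mean field by an amount that depends on all earlier folds. We need a version that can be restarted after every visit.

Fix $R>0$, let $H=(-R\delta,R\delta)$, and let $L(x)=\min\{k\ge1:f^k(x)\in H\}$. Let $(\kappa,S)$ be either $(1,I)$ or $(\delta,(0,R))$. Call an open interval $B\subset S$ *full* if $0\notin B$, the time $L$ has a constant value $L_B\ge\delta^{-1/2}$ on $\kappa B$, and $f^{L_B}$ maps $\kappa B$ onto $H$. This map is then affine with slope $\pm a^{L_B}$, so distinct full intervals are disjoint.

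**Lemma 1.** *For every fixed probability density on $S$ and every $t>0$, the probability of the union of the full intervals with $\delta L_B\le t$ tends to $1-e^{-2Rrt}$.*

*Proof.* By $L^1$ approximation we may take the density to be uniform on an interval. Let $\varphi$ be the corresponding density on $\kappa S$. We also allow $\varphi=p$ and $\varphi=p1_H/\mu(H)$. In each case $\|\varphi\|_{BV}=O(1/\delta)$, so (2) gives

$$\|\mathcal L^k\varphi\|_\infty\le C(1+\theta^k/\delta).\tag{5}$$

We first find the law of $L$, following [18]. If $\varphi$ is supported in $H$, then

$$P_\varphi(L\le\delta^{-1/2})\le C\sum_{\ell(R\delta)\le k\le\delta^{-1/2}}(\delta+\theta^k)\to0 .$$

In the other cases $\|\varphi\|_{BV}$ is bounded, and this probability is $O(\delta^{1/2})$. After $\lfloor\delta^{-1/2}\rfloor$ steps each $\varphi$ is within $o(1)$ of $p$. Hence $P_\varphi(L>k)=q_k+o(1)$ uniformly in $k$, where $q_k=\mu(L>k)$. Invariance of $\mu$ gives

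$$q_{k-1}-q_k=\mu(H\cap\{L>k-1\})=\mu(H)\,(q_{k-1}+o(1)).$$

Thus $q_k=(1-\mu(H))^k+o(1)$. Since $\mu(H)\sim2Rr\delta$, the law of $\delta L$ tends to the exponential law of rate $2Rr$.

Now take $x$ with $\delta^{-1/2}\le L=L(x)\le t/\delta$. Let $J\ni x$ be the interval that the affine branch of $f^L$ at $x$, if extended, would map onto $H$. Outside an event of probability $o(1)$, the interval $J$ lies in $\kappa S$ and avoids $0$. Then $J/\kappa$ is full unless $f^k(J)$ meets $H$ for some $1\le k<L$.

For the first such $k$, the point $f^k(x)\notin H$ lies within $2R\delta a^{k-L}$ of $H$. This forces $L-k\ge\ell(3R\delta)$. So $f^k(x)$ lies in a fixed set of length $4R\delta a^{-\ell(3R\delta)}=o(\delta)$. Summing (5) over $k\le t/\delta$ shows that this has probability $o(1)$. ∎

*Proof of Theorem 1.* Choose $R$ larger than $e^T$ times a bound for the width of $Y_0$. Call $n$ a *visit* if $|z_n|<R$. Up to time $T/\delta$, folds occur only at visits. In both processes we may therefore suppress all other folds, and stop at the first visit at which the width of $Y$ is at least $R$.

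At a visit with state $(Y,z)$ we then have $g=G(Y,z)\in(0,R)$. By (4), the next visit occurs after $L=L(\delta g)$ steps, with state

$$Y'=e^{\delta L}\Phi_zY,\qquad z'=\pm\delta^{-1}f^L(\delta g).\tag{6}$$

Given $\operatorname{sgn}z$, the sign in (6) is constant on each full interval.

It suffices to show that, until stopping, the successive pairs $(\delta L,z')$ are asymptotically independent of each other and of $Y_0$, each with law $\mathrm{Exp}(2Rr)\otimes\mathrm{Unif}(-R,R)$. Convergence of $Y$ then follows from (6), since $\Phi_zY$ is continuous in $(Y,z)$ for $z\neq0$.

*Case (A).* We use the idea of standard pairs [20]. A *curve* is a family of states $(Y(z),z)$, with $z$ uniform on $(-R,R)$ and

$$\|Y(z)-Y(\tilde z)\|_\infty\le\delta|z-\tilde z|.$$

Consider any sequence of curves for which $Y(z)$ tends uniformly, as $\delta\to0$, to a connected band $Y$ of width less than $R$. We show by induction on $j$ that $z$ and the next $j$ pairs are asymptotically independent, with the stated laws. For $j=0$ there is nothing to prove.

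Let $F$ be the distribution function of $Y$, and put $g(z)=G(Y(z),z)$. The functional $G$ is 1-Lipschitz in its first argument, and the distribution functions of $Y(z)$ tend uniformly to $F$. Therefore

$$g\to G(Y,\cdot),\qquad g'\to2F-1\qquad\text{in }L^\infty .$$

The function $2F-1$ is continuous and vanishes only at the median of $Y$.

Let $D\subset(-R,R)$ be a closed interval avoiding $0$ and the median. On $D$ the map $g$ is bi-Lipschitz, and it carries Lebesgue measure to densities that converge in $L^1$. By Lemma 1, all but $o(1)$ of $D$ is covered by preimages of full intervals, and $\delta L$ is asymptotically exponential on $D$. As $D$ is arbitrary, $z$ and $\delta L$ are asymptotically independent.

Condition on one of these preimages. On it $g'$ is constant up to a factor $1+o(1)$, so $z'$ is uniform up to $o(1)$ in total variation. By (6), $Y'$ is a function of $z'$ with Lipschitz constant $O((s/a)^L)$, which is at most $\delta$ because $L\ge\delta^{-1/2}$. We have thus obtained a new curve. Whenever the preimages shrink to a point $z_*$ and $\delta L\to\tau$, the new curves tend to the connected band $e^\tau\Phi_{z_*}Y$. The induction hypothesis applies along every such sequence that is not stopped, and this completes the step.

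Finally, Lemma 1 with $\kappa=1$ shows that the first visit has the required law and is, up to $o(1)$, a mixture of curves.

*Case (B).* Weight the law of the state at the $j$-th visit by a product of bounded continuous functions of $Y_0$ and of the first $j$ pairs. We show by induction that this weighted law converges in total variation to its counterpart for the folding process, and that the limit has a density.

Treat $z>0$ and $z<0$ separately. The map $(Y,z)\mapsto(\Phi_zY,G(Y,z))$ does not depend on $\delta$, and it is piecewise linear with invertible pieces. So the weighted law of its value $(y,g)$ converges to a fixed density. Approximate this density in $L^1$ by sums of products $q(y)\varphi(g)$, where $\varphi$ is uniform on an interval.

For one such product, and a new weight $\chi(\delta L,z')$, Lemma 1 and (6) give the next state the weighted density

$$\frac1{2R}\int\chi(t,z')\,q_t(Y')\,\pi_\delta(dt)+o(1)\quad\text{in }L^1 .$$

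Here $q_t$ is the image of $q$ under dilation by $e^t$, and $\pi_\delta$ is the law of $\delta L$. The integrand is a bounded continuous function of $t$ with values in $L^1$. Weak convergence of $\pi_\delta$ therefore completes the step. The first visit is treated in the same way, with $(Y_0,m_0)$ in place of $(y,g)$. ∎

## 3 Single-band State: Infinite-dimensional Collective Motion

We now solve the folding process for a connected band. For a quantity $Q$ computed over $n=\lfloor T/\delta\rfloor$ steps, write $Q\simeq c$ if

$$\lim_{T\to\infty}\ \limsup_{\delta\downarrow0}P(|Q-c|>\gamma)=0\quad\text{for every }\gamma>0 .$$

**Theorem 2.** *Assume (A).*

*(a) The number $J_n$ of folds in $n$ steps, that is, of departures of the return map from $f$, satisfies*
$$\frac{J_n}{n\delta}\simeq\frac1{1-\log2}.$$

*(b) For every integer $k\ge1$,*
$$\frac1n\sum_{i<n}\Bigl(\frac{r\,w_i}{\delta}\Bigr)^k\simeq\frac1{1-\log2}\prod_{l=1}^{k-1}\frac{l(l+1)}{l-1+2^{-l}} .$$

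*(c) For the PF equation with $Y_0$ a fixed connected band, rescale the snapshot density after the $j$-th fold to $[0,1]$, with the crease at $0$. As $\delta\to0$ and then $j\to\infty$, its law on $L^1[0,1]$ converges to a measure $\nu$ that depends neither on $a$ nor on the initial ensemble. Every Borel set of finite Hausdorff dimension has $\nu$-measure zero.*

*Proof of (a) and (b).* By Theorem 1 it suffices to study the folding process. Let $\omega(t)$ be $r$ times its width. Folds occur at rate $\omega$, and $d\omega/dt=\omega$ between them. Hence the increments $\xi_j$ of $\omega$ between successive folds are independent standard exponential variables. The relative positions $U_j\in[0,1]$ of the folds are independent and uniform, and independent of the $\xi_j$.

The $j$-th fold multiplies the width by $V_j=\max(U_j,1-U_j)$. If it occurs at time $t_j$, and $\omega_j=\omega(t_j-)$, then

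$$\omega_{j+1}=V_j\omega_j+\xi_{j+1},\qquad t_j=\log\frac{\omega_j}{\omega(0)}+\sum_{i<j}\log\frac1{V_i}.\tag{7}$$

The first equation is a standard random affine recursion [21]. It has a stationary ergodic solution $Z_j$ with all moments finite, and every solution approaches it exponentially fast. Since $E\log(1/V)=1-\log2$, we get $t_j/j\to1-\log2$. This proves (a).

Integration by parts in $\xi$ gives

$$(1-EV^k)\,EZ^k=k\,EZ^{k-1},\qquad\text{where}\quad EV^k=\frac{2-2^{-k}}{k+1}.$$

So $EZ^{k-1}$ is the product in (b). The integral of $\omega^k$ from $t_j$ to $t_{j+1}$ equals $(\omega_{j+1}^k-V_j^k\omega_j^k)/k$, whose stationary mean is $EZ^{k-1}$. The ergodic theorem now gives (b). ∎

The normalized density of the folding process obeys $\rho_j=P_{U_j}\rho_{j-1}$. Here $P_U$ is the PF operator of the map $T_U(x)=|x-U|/V$:

$$P_U\rho(x)=V\,[\rho(U+Vx)+\rho(U-Vx)],\qquad 0\le x\le1 .$$

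Densities are extended by zero. The variation $\operatorname{Var}$ is taken on $\mathbb R$, and $\inf$ is the essential infimum on $[0,1]$. The map $(U,\rho)\mapsto P_U\rho$ is continuous in $L^1$, and $P_U$ does not increase $L^1$ distances.

**Lemma 2.** *Suppose that $\operatorname{Var}\rho_0<\infty$ and $\inf\rho_0>0$.*

*(i) $E\operatorname{Var}\rho_j$ is bounded.*

*(ii) $\log(1/\inf\rho_j)$ has exponential tails, uniformly in $j$.*

*(iii) There is a stationary solution $\rho_j^*$, which is a function of $(U_i)_{-\infty<i\le j}$ and also satisfies (i) and (ii). Almost surely $\|\rho_j-\rho_j^*\|_1\to0$.*

*Proof.* (i) For almost every $U$ we have $\operatorname{Var}P_U\rho\le V(\operatorname{Var}\rho+2\rho(U))$. Since $E\rho(U)=1$, we obtain an averaged Lasota-Yorke inequality,

$$E\operatorname{Var}P_U\rho\le\tfrac34\operatorname{Var}\rho+2.\tag{8}$$

(ii) If $\operatorname{Var}\rho\le64$, then $\rho\ge1/2$ on one of the 128 equal subintervals of $[0,1]$. With probability $1/128$ the next fold falls in this subinterval. Its image then contains an endpoint of $[0,1]$ and has length at least $1/256$.

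With probability $1/4$, each further fold has $V<3/4$ and leaves that endpoint on the longer side. The image then again contains an endpoint, and its length grows from $d$ to at least $\min(1,4d/3)$. Twenty such folds cover $[0,1]$. Each fold lowers a bound on the density by a factor of at most $2$.

Call a block of 21 folds *successful* if $\inf\rho\ge2^{-22}$ at its end. We have shown that a block starting with $\operatorname{Var}\rho\le64$ succeeds with probability at least $p_0=4^{-20}/128$. Put $\beta=p_0/16$ and $Q(\rho)=1+\beta\operatorname{Var}\rho$. By (8),

$$E[Q(\rho_{21});\ \text{failure}]\le1-p_01_{\{\operatorname{Var}\rho_0\le64\}}+\beta\bigl(\tfrac34\operatorname{Var}\rho_0+8\bigr)\le qQ(\rho_0)$$

for a constant $q<1$. By (i), the last $i$ blocks before time $j$ all fail with probability $O(q^i)$. If one of them succeeds, then $\inf\rho_j\ge2^{-21i-1}$. For $j<21i$ we use $\inf\rho_j\ge2^{-j}\inf\rho_0$ instead.

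(iii) Drive two densities of bounded variation by the same folds, and let $\varphi_j$ be their difference. The norm $\|\varphi_j\|_1$ does not increase. By (8) and Fatou's lemma, almost surely there is an $M$ with $\operatorname{Var}\varphi_j\le M$ infinitely often.

Functions of integral zero and variation at most $M$ form a compact subset of $L^1$. On this set $P_{1/2}^k\to0$ uniformly, because $T_{1/2}$ is the full tent map. By continuity, for every $\gamma>0$ a fixed number of folds close enough to $1/2$ brings the whole set to norm less than $\gamma$. Such a run has a fixed positive probability. The conditional Borel-Cantelli lemma therefore gives $\|\varphi_j\|_1\to0$.

By compactness, $E\|\varphi_j\|_1\to0$ uniformly over initial densities of variation at most $M$. Together with (i), this shows that the solutions started from the uniform density at time $-k$ form a Cauchy sequence in mean as $k\to\infty$. Their limit is $\rho^*_j$. It satisfies (i) and (ii), since the conditions $\operatorname{Var}\rho\le M$ and $\inf\rho\ge b$ are closed in $L^1$. ∎

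*Proof of Theorem 2(c).* Let $\nu$ be the law of $\rho_0^*$. Convergence to $\nu$ follows from Theorem 1 and Lemma 2(iii). To bound the dimension from below, we recover $k$ independent folds from the jumps of the density.

Condition on $\rho^*_0$. A fold sends the end of the shorter side to $(1-V)/V\in(0,1)$, where it creates a jump because $\inf\rho>0$. It carries an existing interior jump at $x$ to $T_U(x)$. Almost surely neither jump is cancelled, since a density of bounded variation has only countably many jumps. Hence $\rho_k^*$ has interior jumps at

$$c_i=T_{U_k}\circ\dots\circ T_{U_{i+1}}\Bigl(\frac{1-V_i}{V_i}\Bigr),\qquad i=1,\dots,k .$$

Given $U_{i+1},\dots,U_k$, the point $c_i$ has a density. Therefore $(c_1,\dots,c_k)$ has a density in $\mathbb R^k$.

For a rational interval $J$ and a rational $b>0$, consider the densities that have a jump of size at least $b$ at a point $c$ in the middle third of $J$, and variation at most $b/4$ on the rest of $J$. Every interior jump of a density of bounded variation arises in one of these countably many classes.

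Let $\rho$ and $\tilde\rho$ belong to the same class, with jumps at $c$ and $c+d$, where $d>0$. For almost every $x\in(c-d,c)$,

$$|\rho(x+d)-\rho(x)|\ge 3b/4,\qquad|\tilde\rho(x+d)-\tilde\rho(x)|\le b/4 .$$

So $\|\rho-\tilde\rho\|_1\ge bd/2$. On each class, the position of the jump is thus a Lipschitz function of the density.

Now let $\mathcal S\subset L^1$ be a Borel set of Hausdorff dimension less than $k$. The $k$-tuples of interior jumps of its members of bounded variation lie in countably many Lipschitz images of subsets of $\mathcal S$. They form a null set in $\mathbb R^k$, so $\nu(\mathcal S)=P(\rho_k^*\in\mathcal S)=0$. ∎

## 4 Lyapunov Exponents in the Large Size Limit

Displace the elements by $v$, measured in the norm $\langle v^2\rangle^{1/2}$. For the PF equation this corresponds to an infinitesimal transport of the density. We use this norm in place of the $L^2$ norm of $\delta\rho$ in [3], because the displacement of a jump is not differentiable in the latter.

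Write $\Pi v=\langle v\rangle$, $K=a/s$ and $A=s+(a-s)\Pi$. The tangent map of (3) is $v\mapsto-A(\sigma_nv)$, where $\sigma_n=\operatorname{sgn}X_n$. Let $D_n$ be the product of the first $n$ tangent maps, and let $e^{n\lambda_1}\ge e^{n\lambda_2}\ge\cdots$ be its singular values. Following [9,16], we also consider the response of the mean field to a translation of the initial state,

$$\lambda_{\rm MF}=\frac1n\log\Bigl|\frac{\partial m_n}{\partial m_0}\Bigr|=\frac1n\log|\langle D_n1\rangle| .$$

Up to an isometry, $s^{-n}D_n$ is a product of $n$ operators $1+(K-1)\Pi_k$, where each $\Pi_k$ is an orthogonal projection of rank one. No factor shortens any vector. The product has determinant $K^n$ on the span of the ranges of the $\Pi_k$, and it is the identity on the orthogonal complement. Hence, for every $N\le\infty$,

$$\lambda_i\ge\delta,\qquad\sum_{i\ge2}(\lambda_i-\delta)=\log a-\lambda_1.\tag{9}$$

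**Theorem 3.** *Assume (A). Then*

$$\frac{\log a-\lambda_1}{\delta}\simeq C_*,\qquad\frac{\log a-\lambda_{\rm MF}}{\delta}\simeq C_*,\qquad\sum_{i\ge2}\frac{\lambda_i-\delta}{\delta}\simeq C_*,$$

*where the constant*

$$C_*=-\frac1{1-\log2}\int\nu(d\rho)\int_0^1\log\Bigl|1-2\int_0^u\rho(x)\,dx\Bigr|\,du$$

*is finite, positive and independent of $a$.*

Thus one exponent is close to $\log a$, and it is the exponent of the mean field. All the others are positive and of order $\delta$.

*Proof.* Let $\sigma_{(1)},\dots,\sigma_{(J)}$ be the sign functions at the folds. Let $L_1,\dots,L_{J+1}$ be the lengths of the intervals into which the folds divide $[0,n]$. At all other times $\sigma$ is constant, so

$$D_n=\pm A^{L_{J+1}}\sigma_{(J)}A^{L_J}\cdots\sigma_{(1)}A^{L_1}.\tag{10}$$

We have $a^{-L}A^L=\Pi+K^{-L}(1-\Pi)$ and $\Pi\sigma\Pi=\langle\sigma\rangle\Pi$. By Theorem 1, $J$ is tight and $\min_jL_j\to\infty$ in probability. Therefore, in operator norm and in probability,

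$$a^{-n}D_n=\pm\Bigl(\prod_{j\le J}\langle\sigma_{(j)}\rangle\Bigr)\Pi+o(1).\tag{11}$$

By Theorem 1 again, both $n(\log a-\lambda_1)$ and $n(\log a-\lambda_{\rm MF})$ converge in law to $\sum_{t_j\le T}\psi_j$, where

$$\psi_j=-\log\Bigl|1-2\int_0^{U_j}\rho_{j-1}\Bigr|>0 .$$

The argument of the logarithm is at least $2\inf\rho_{j-1}$ times the distance from $U_j$ to the median. By Lemma 2(ii), the $\psi_j$ have bounded second moments, and so do their stationary versions $\psi_j^*$. By Lemma 2(iii), $\psi_j-\psi_j^*\to0$ in probability, hence in mean.

The sequence $\psi^*_j$ is a function of independent variables, so it is ergodic. Thus $j^{-1}\sum_{i\le j}\psi_i\to E\psi_1^*$ in mean. Since $t_j/j\to1-\log2$ and the terms are positive, $T^{-1}\sum_{t_j\le T}\psi_j\to C_*$ in probability. The last assertion follows from (9). ∎

## 5 Finite Size: Odd and Even Numbers of Elements

When $N$ is even, a fold can put exactly half of the elements on each branch. The leading term in (11) then vanishes, and the spectrum changes by an amount of order one.

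**Theorem 4.** *Assume (B), and let $n=\lfloor T/\delta\rfloor$.*

*(a) If $N$ is odd, then $\lambda_1=\log a-O(\delta)$ and $\lambda_i=O(\delta)$ for $i\ge2$, in probability.*

*(b) If $N$ is even, then $\liminf_{T\to\infty}\liminf_{\delta\downarrow0}E\lambda_2>0$.*

*(c) If $N=2$, then $\lambda_1\simeq\frac12\log a$ and $\lambda_2\simeq\frac12\log a$.*

*Proof.* (a) This follows from (9) and (11), since $|\langle\sigma\rangle|\ge1/N$.

(b) Call a fold *balanced* if $\langle\sigma\rangle=0$. The projections $\Pi$ and $\sigma\Pi\sigma$ are then mutually orthogonal, so

$$\|A^{L'}\sigma A^L\|=a^{L+L'}K^{-\min(L,L')}.$$

We group the factors in (10) into disjoint pairs and use (9). This gives

$$(N-1)\lambda_2\ge\log a-\lambda_1\ge\frac{\log K}{n}\sum_{j\text{ even, balanced}}\min(L_j,L_{j+1}).\tag{12}$$

It remains to show that in the folding process, the corresponding sum has expectation at least a constant times $T$.

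Condition on $Y_0$. Equation (7) still holds, but the width factor now satisfies

$$|2U_j-1|\le V_j\le\max(U_j,1-U_j).$$

Hence $\limsup E\omega_j\le4$ and $\limsup t_j/j\le1$.

Next we show that the gaps between elements do not degenerate. Normalize the elements to span $[0,1]$ just before the $j$-th fold, and let $Q_j=\sum|x-x'|^{-1/2}$, summed over pairs. A fold outside $(x,x')$ divides the normalized distance of this pair by $V_j$. Folds inside $(x,x')$ contribute at most

$$\int_x^{x'}|x+x'-2U|^{-1/2}\,dU\le2$$

to the expectation of the new term. Therefore

$$E[Q_{j+1}\mid\text{past}]\le\sqrt{3/4}\;Q_j+N^2 .$$

For all large $j$ we thus have $EQ_j\le10N^2$ and $E\omega_j\le5$. So the event $\{Q_j\le40N^2,\ \omega_j\le20,\ \xi_j\ge1/4\}$ has probability at least $1/4$. Given this event, the $j$-th fold falls in the middle gap with probability at least $(40N^2)^{-2}$. Independently, $\xi_{j+1}\ge1$ with probability $1/e$.

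When all these events occur, the fold is balanced, and both $t_j-t_{j-1}$ and $t_{j+1}-t_j$ are at least $1/80$. With probability tending to one, at least $T/2$ folds occur before time $T$. Now (12), Theorem 1 and Fatou's lemma prove (b).

(c) For $N=2$ every fold exchanges the two eigendirections of $A$. The singular values of $D_n$ are therefore

$$s^nK^{L_1+L_3+\cdots}\quad\text{and}\quad s^nK^{L_2+L_4+\cdots}.$$

Here the $V_j=|2U_j-1|$ are independent and uniform. The stationary solution of (7) is a function of independent variables, so it is also ergodic under the shift by two. The odd and the even intervals thus each occupy half of the time. ∎

## 6 Lifetime of the Single Band

The band cannot stay narrow for every initial condition. If $m_0$ is the fixed point $1/(1+a)$ of $f$, no fold occurs until the width is of order one. For odd $N$ we now show that such escapes are exponentially rare.

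**Theorem 5.** *Let $N$ be odd. For every sufficiently small $\eta>0$ there is $c>0$ such that the following holds for all small $\delta>0$. Fix $X_0-m_0$ with $w_0\le\eta/3$, and let $m_0$ be uniform on $I$. Then, with probability at least $1-e^{-c/\delta}$, for all $1\le n\le e^{c/\delta}$,*

$$w_n\le\eta,\qquad\sum_{i\ge2}(\lambda_i-\delta)=\log a-\lambda_1\le\Bigl(\frac1{\ell(10\eta)}+\frac1n\Bigr)\log(2N).$$

*Proof.* The argument is a growth lemma in the style of [22]. Put $\ell=\ell(10\eta)$ and $\eta_0=\eta/(6N)$. Take $\delta$ so small that $s/a\le4/5$, and $\eta$ so small that

$$6N(4/5)^{\ell-1}\le\frac1{2N},\qquad 2N(N+2)\,a^{-\ell}\le\frac12 .$$

Constants below may depend on $a$, $N$ and $\eta$, but on nothing else.

*Step 1: expansion.* Suppose that the widths remain at most $2\eta$. If $|m_n|\le10\eta$, then $m_{n+1}=f(g)$ with $0\le g\le10\eta$, and the mean follows $f$ until it returns to $[-10\eta,10\eta]$. Such times are thus at least $\ell$ apart, and they include all folds.

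Write $\partial X_n/\partial m_0=\alpha_n+\beta_n$, with $\alpha_n$ constant and $\langle\beta_n\rangle=0$. Without a fold, $|\alpha|$ is multiplied by $a$ and $\|\beta\|_\infty$ by $s$. At a fold with $\|\beta_n\|_\infty\le|\alpha_n|/(2N)$, the bound $|\langle\sigma_n\rangle|\ge1/N$ gives

$$|\alpha_{n+1}|\ge\frac{a|\alpha_n|}{2N},\qquad\|\beta_{n+1}\|_\infty\le6N|\alpha_{n+1}| .$$

By the choice of $\eta$, the hypothesis holds again at the next fold. Since $\beta_0=0$, these bounds hold throughout. So the estimate of $\lambda_1$ follows from that of the width.

*Step 2: counting pieces.* Fix a multiple $n_0$ of $\ell$. Call $m_0$ *alive at time $n$* if $w_i\le\eta$ for all $i<n$, and $|m_i|\ge\eta_0$ for $n_0\le i<n$. Divide the alive set into *pieces* according to the signs of the mean and of all elements before time $n$. On a piece, $X_0,\dots,X_n$ are affine in $m_0$. The conditions defining it are convex, so each piece is an interval. We ignore pieces that are single points. Let $M_n$ be the total length of the pieces, and let $S_n$ be the sum of $1/|\alpha_n|$ over them.

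The map (1) is $a$-Lipschitz in the supremum norm. So there is $b>0$ with the following property: on any part $J$ of a piece with $|\alpha_n||J|\le b$, all orbits remain within $\eta$ of each other for the next $\ell$ steps.

Such a part can split at time $i$ only if one of its surviving orbits has $|m_i|\le\eta$. All its orbits then have $|m_i|\le2\eta$. By Step 1 this happens at most once in $\ell$ steps. It produces at most $N+2$ intervals, each with $|\alpha_{n+\ell}|\ge a^\ell|\alpha_n|/(2N)$.

Cutting each piece $J$ into at most $1+|\alpha_n||J|/b$ such parts, we get $S_{n+\ell}\le\frac12(S_n+M_n/b)$. Hence, for every positive multiple $k$ of $\ell$,

$$S_{n+k}\le\tfrac12S_n+M_n/b.\tag{13}$$

In particular $S_{n_0}$ is bounded independently of $n_0$.

*Step 3: long pieces lose mass.* Let $n\ge n_0$, and let $J$ be a piece with $|\alpha_n||J|\ge b/4$. We claim that within a bounded time some orbit from $J$ has $m_i=0$ or $w_i>2\eta$.

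Suppose not. Follow $J$, keeping the longest affine part whenever it splits, for as long as its image under $m_i$ has length $d_i\le8\eta$. A fold requires this image to lie in $[-10\eta,10\eta]$. So folds are at least $\ell$ steps apart, and each costs a factor of at most $2N(N+1)$ in length. Therefore $d_i$ exceeds $8\eta$ within a bounded time.

From then on keep the whole subinterval. Its image is an interval that avoids $0$, and $0\le f(m_i)-m_{i+1}\le2a\eta$. Thus

$$d_{i+1}\ge a(d_i-2\eta)\ge\tfrac34a\,d_i .$$

Since $3a/4>1$ and the mean stays in $I$, this is impossible beyond a bounded time. The claim follows.

By the Lipschitz bound, and since $b/4\le|\alpha_n||J|\le2$, a fixed fraction $\gamma>0$ of $J$ around this orbit has $|m_i|<\eta_0$ or $w_i>\eta$. This fraction is no longer alive after $k$ steps, where $k$ is a fixed multiple of $\ell$. The pieces with $|\alpha_n||J|<b/4$ have total length at most $bS_n/4$. Consequently

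$$M_{n+k}\le(1-\gamma)M_n+\gamma bS_n/4.\tag{14}$$

By (13) and (14), $\max(M_n,bS_n/3)$ contracts by the factor $\max(5/6,1-\gamma/4)$ every $k$ steps. Hence, uniformly in $n_0$,

$$M_{n_0+j}\le Ce^{-c_1j}.\tag{15}$$

*Step 4: escape.* Suppose that the width first exceeds $\eta$ at time $n_*$. Since $w_{i+1}\le e^\delta w_i$, we have $n_*>1/\delta$, and $\eta/3\le w_i\le\eta$ during the preceding $\lfloor1/\delta\rfloor$ steps.

The mean lies at least $w_i/N$ from both ends of the band. If $|m_i|<\eta_0$ at one of these steps, then

$$w_{i+1}\le e^\delta\Bigl(1-\frac1{2N}\Bigr)w_i .$$

This can happen fewer than $2N$ times, because $w_{n_*}>\eta$. So for some multiple $n_0<n_*$ of $\ell$, the point $m_0$ is alive at time $n_0+\lfloor1/(4N\delta)\rfloor$. Summing (15) over $n_0\le e^{c/\delta}$, with $c$ small, completes the proof. ∎

## 7 Discussion

We have reduced the single-band state near the synchronization threshold to a process of random folding. The process explains how an almost one-dimensional return map can coexist with high-dimensional motion. Between folds the mean field follows $f$, and its chaos makes the position of the next fold random. Each fold then leaves a jump in the density, which records that position. The slope $a$ enters the statistics of the band only through the scale $r$.

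In Theorems 1–4 the limit $\delta\to0$ is taken at fixed $T$. The time window contains a diverging number of Lyapunov times of the mean field, and arbitrarily many folds. We make no claim about the limit $n\to\infty$ at fixed $\delta$. In particular, the infinite dimension in Theorem 2 is a property of the limiting law of the snapshots.

The following questions remain.

- Does Theorem 5 hold for even $N$ and for the PF equation? The difficulty comes from folds at or near the median, where the expansion of the mean field is lost.
- Is the single band an attractor, or a long transient that ends in a two-band state?
- The spectra in [3] were computed for the even sizes $100$ and $400$. By Theorem 3 the parity effect disappears when $N\to\infty$ together with $\delta\to0$. At what rate does it disappear?
- What is the limit process when the turning point is periodic, so that folds can occur in rapid succession?

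## References

[1] K. Kaneko, Physica D 41 (1990) 137.

[2] K. Kaneko, Physica D 55 (1992) 368.

[3] K. Kaneko, *Remarks on the mean field dynamics of networks of chaotic elements*, Physica D 86 (1995) 158; arXiv:chao-dyn/9407002.

[4] A. S. Pikovsky and J. Kurths, Phys. Rev. Lett. 72 (1994) 1644.

[5] S. V. Ershov and A. B. Potapov, Physica D 86 (1995) 523.

[6] S. Morita, Phys. Lett. A 211 (1996) 258; Phys. Lett. A 226 (1997) 172.

[7] W. Just, *On the collective motion in globally coupled chaotic systems*, arXiv:chao-dyn/9703017.

[8] T. Chawanya and S. Morita, Physica D 116 (1998) 44; N. Nakagawa and T. S. Komatsu, Phys. Rev. E 57 (1998) 1570.

[9] T. Shibata and K. Kaneko, Phys. Rev. Lett. 81 (1998) 4116.

[10] K. A. Takeuchi, F. Ginelli and H. Chaté, Phys. Rev. Lett. 103 (2009) 154103.

[11] G. Keller, *An ergodic theoretic approach to mean field coupled maps*, in Fractal Geometry and Stochastics II (Birkhäuser, 2000).

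[12] J.-B. Bardet, G. Keller and R. Zweimüller, Commun. Math. Phys. 292 (2009) 237.

[13] W. Bahsoun and C. Liverani, *Mean field coupled dynamical systems: bifurcations and phase transitions*, arXiv:2402.11076.

[14] P. Bálint, G. Keller, F. M. Sélley and I. P. Tóth, Nonlinearity 31 (2018) 3770.

[15] M. Tanzi, *Mean-field coupled systems and self-consistent transfer operators: a review*, arXiv:2211.11245.

[16] M. Ahmad and M. Tanzi, *Observable Lyapunov exponents for globally coupled maps in the mean-field limit*, arXiv:2609.27484.

[17] S. Ito, S. Tanaka and H. Nakada, Tokyo J. Math. 2 (1979) 221; F. Hofbauer and G. Keller, Math. Z. 180 (1982) 119.

[18] M. Hirata, B. Saussol and S. Vaienti, Commun. Math. Phys. 206 (1999) 33.

[19] F. Pène and B. Saussol, *Spatio-temporal Poisson processes for visits to small sets*, arXiv:1803.06865; R. Zweimüller, *Hitting times and positions in rare events*, arXiv:1810.10381.

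[20] D. Dolgopyat, Trans. Amer. Math. Soc. 356 (2004) 1637.

[21] W. Vervaat, Adv. Appl. Probab. 11 (1979) 750.

[22] N. Chernov and R. Markarian, *Chaotic Billiards* (American Mathematical Society, 2006).
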